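\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}{Assumption}[section]
\newcommand{\y}{\mathbf{y}}
\newcommand{\lo}{\underline{\phi}_n}
\newcommand{\hi}{\bar{\phi}_n}

\begin{document}
\begin{frontmatter}
\title{A Short Proof of Posterior Model Consistency With a Growing Number of Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shang and Clayton (2011) studied Bayesian variable selection in a linear model whose dimension $p$ grows with the sample size $n$. They showed that, uniformly in the prior variances, (1) the true model asymptotically dominates every other model, and (2) under a stronger growth condition, its posterior probability tends to one. We give a short, self-contained proof of their theorem. Models that omit a true variable are excluded by the triangle inequality, and models that add false variables are excluded by computing one expectation. No union bound or maximal inequality is needed. The proof also shows that the stronger growth condition can be dropped. In particular, for a well-conditioned design and fixed prior variances, the range of (2) extends from $p\propto n^r$ with $r<1/4$ to $r<1/2$.
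\end{abstract}
\end{frontmatter}

\section{Introduction}

Suppose that a response is recorded together with many covariates, only some of which affect it. We describe the data by
\begin{equation}\label{model}
\y=X\beta^0+\epsilon,\qquad \epsilon\sim N(0,\sigma_0^2I_n),
\end{equation}
where $X$ is an $n\times p$ matrix, and we wish to find the nonzero components of $\beta^0$. A Bayesian procedure in the style of George and McCulloch (1993) gives a posterior probability to each of the $2^p$ subsets of covariates. It has posterior model consistency (PMC) if the probability given to the true subset tends to one.

For fixed $p$, PMC follows from pairwise comparisons of models (Fern\'andez {\it et al.}, 2001; Liang {\it et al.}, 2008). For growing $p$, exponentially many comparisons have to be controlled together. Shang and Clayton (2011), hereafter SC, did this for $p\le n$. Their proof splits the log posterior odds into five terms and estimates these through three lemmas, the first of which contains three maximal inequalities over the model space.

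Later work has treated related models and allowed $p>n$. Shang and Li (2013) restrict the model size. Narisetty and He (2014) use shrinking and diffusing priors and divide the incorrect models into four classes. Yang {\it et al.} (2016) combine Zellner's prior with a sparsity prior. Rossell (2022) integrates tail bounds for each Bayes factor and then sums over the models. These results have different hypotheses, and we know of no shorter proof of the theorem of SC in the literature.

In this paper we prove that theorem without estimating any tail probability for an individual model. There are two observations. First, the fits of all the models see the noise only through its projection onto the column space of $X$. One bound on the length of this projection therefore disposes of all underfitted models. Second, a fractional power of the sum of the overfitted odds is bounded by a random variable whose mean is given by the binomial theorem.

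The devices involved are not new. From SC we keep the division into overfitted and underfitted models, the comparison with least squares, and the block determinant bound. They also use the chi-square moment generating function and a binomial sum, inside a union bound. Taking a fractional power of a sum before its expectation is familiar from Gallager (1965) in coding theory and from Walker (2004) in Bayesian asymptotics. Fractional powers of posterior ratios or likelihoods are used in sparse models by Martin {\it et al.} (2017), Belitser and Nurushev (2020) and Belitser and Ghosal (2020). Wang {\it et al.} (2009) handle underfitted models for BIC by comparison with the full model. Our contribution is to combine these devices into a short proof under the hypotheses of SC, which include an unknown variance, a growing true model and uniformity in the hyperparameters.

Section 2 states the assumptions and results, Section 3 treats $g$-priors, and Section 4 concludes. The proofs are in Section 5. Numbered statements of SC refer to the arXiv version.

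\section{Preliminaries and main results}

The matrix $X$ in (\ref{model}) is deterministic, or random and independent of $\epsilon$. A model is a subset $\gamma$ of $\{1,\ldots,p\}$. We write $X_\gamma$ for the corresponding columns of $X$, and $P_\gamma$ for the orthogonal projection onto their span. The true model is $\gamma^0=\{j:\beta_j^0\ne0\}$, and we put $s_n=|\gamma^0|$ and $k_n=\|\beta^0\|^2$. The prior is
\[
\beta_j|\gamma,\sigma^2\sim
\begin{cases}N(0,c_j\sigma^2),&j\in\gamma,\\ \text{point mass at }0,&j\notin\gamma,\end{cases}
\qquad 1/\sigma^2\sim\chi^2_\nu,\qquad \gamma\sim p(\gamma),
\]
with $\nu$ fixed and the $\beta_j$ conditionally independent, and the likelihood is $N(X\beta,\sigma^2I_n)$. Let $\Sigma_\gamma=\mathrm{diag}(c_j:j\in\gamma)$ and
\[
U_\gamma=\Sigma_\gamma^{-1}+X_\gamma^TX_\gamma,\qquad
W_\gamma=\Sigma_\gamma^{1/2}U_\gamma\Sigma_\gamma^{1/2},\qquad
H_\gamma=I_n-X_\gamma U_\gamma^{-1}X_\gamma^T,
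\]
with $P_\emptyset=0$, $W_\emptyset=1$ and $H_\emptyset=I_n$. Given the data $Z=(\y,X)$, the usual conjugate integration yields
\begin{equation}\label{post}
p(\gamma|Z)\propto p(\gamma)\det(W_\gamma)^{-1/2}Q_\gamma^{-m},\qquad
Q_\gamma=1+\y^TH_\gamma\y,\qquad m=\frac{n+\nu}{2}.
\end{equation}

The incorrect models form the overfitted class $S_1=\{\gamma:\gamma\supsetneq\gamma^0\}$ and the underfitted class $S_2=\{\gamma:\gamma\not\supseteq\gamma^0\}$. Let $\lambda_-$ and $\lambda_+$ denote the smallest and largest eigenvalues. For nonnull $\gamma^0$, set
\begin{align*}
\varphi_{\min}(n)&=\min_{\gamma\in S_2}\lambda_-\big(n^{-1}X_{\gamma^0\setminus\gamma}^T(I_n-P_\gamma)X_{\gamma^0\setminus\gamma}\big),\\
\varphi_{\max}(n)&=\max_{\gamma\in S_2}\lambda_+\big(n^{-1}X_{\gamma^0\setminus\gamma}^TX_{\gamma^0\setminus\gamma}\big).
\end{align*}
The following conditions are those of SC, with the same numbers. The constants $C_0,\ldots,C_3$ are positive, and all limits are as $n\to\infty$.

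\begin{Assumption}\label{A1}
$p(\gamma)/p(\gamma^0)\le C_0$ for all $\gamma$ and $n$.
\end{Assumption}

\begin{Assumption}\label{A2}
Almost surely, $\liminf_n\varphi_{\min}(n)\ge C_1$ and $\limsup_n\varphi_{\max}(n)\le C_2$.
\end{Assumption}

\begin{Assumption}\label{A3}
$|\beta_j^0|\ge\psi_n>0$ for all $j\in\gamma^0$, where $\sqrt n\,\psi_n\to\infty$.
\end{Assumption}

\begin{Assumption}\label{A4}
$p\to\infty$, $p\le n$ and $p\log n=o(n\log(1+\min\{\psi_n^2,1\}))$.
\end{Assumption}

\begin{Assumption}\label{A5}
$p\to\infty$, $p\le n$ and $p\log p=o(n)$.
\end{Assumption}

\begin{Assumption}\label{A6}
$c_j\le\hi$ for all $j$, where $\hi=O(n^{\delta_0})$ for some $\delta_0>0$.
\end{Assumption}

\begin{Assumption}\label{A7}
$c_j\ge\lo>0$ for all $j$, where $k_n=O(\lo)$.
\end{Assumption}

\begin{Assumption}\label{A8}
For some $\delta\ge0$ we have $\rho_n:=n^{1-\delta}\lo\to\infty$ and, almost surely, for all $n$ and all $\gamma\in S_1$,
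\[
\lambda_-\big(n^{-1}X_{\gamma\setminus\gamma^0}^T(I_n-P_{\gamma^0})X_{\gamma\setminus\gamma^0}\big)\ge C_3n^{-\delta}.
\]
\end{Assumption}

Below, $\sup_{\mathbf c}$ and $\inf_{\mathbf c}$ range over $\mathbf c=(c_1,\ldots,c_p)\in[\lo,\hi]^p$.

\begin{Theorem}\label{main}
Let $\gamma^0$ be nonnull, and let Assumptions \ref{A1}--\ref{A4} and \ref{A6}--\ref{A8} hold. If $p^{\alpha_0}=o(\rho_n)$ for some $\alpha_0>2$, then
\begin{equation}\label{goal}
\sup_{\mathbf c}\sum_{\gamma\ne\gamma^0}\frac{p(\gamma|Z)}{p(\gamma^0|Z)}\to0\quad\text{in probability}.
\end{equation}
Hence, in probability,
\[
\sup_{\mathbf c}\max_{\gamma\ne\gamma^0}\frac{p(\gamma|Z)}{p(\gamma^0|Z)}\to0,\qquad
\sup_{\mathbf c}\sum_{\gamma\ne\gamma^0}p(\gamma|Z)\to0,\qquad
\inf_{\mathbf c}p(\gamma^0|Z)\to1.
\]
\end{Theorem}

{\bf Remark 2.1.} Theorem \ref{main} contains the main theorem of SC (their Theorem 2.2). They obtain the first of the last three limits under the same condition, and the other two under $p^{\alpha_0+2}=o(\rho_n)$. The extra factor $p^2$ arises because their argument counts the overfitted models twice, once in a union bound and once in the sum of the odds. The proof below counts them once.\qed

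The same argument gives the result for a null true model, which contains Theorem 2.4 of SC.

\begin{Theorem}\label{null}
Let $\gamma^0=\emptyset$, and let Assumptions \ref{A1} and \ref{A5}--\ref{A8} hold. If $p^{\alpha_0}=o(\rho_n)$ for some $\alpha_0>2$, then all the conclusions of Theorem \ref{main} hold.
\end{Theorem}

The order $p^2$ is a familiar threshold for diffuse priors (Narisetty and He, 2014; Rossell, 2022). An example in the spirit of Corollary 2.6 of SC shows that Theorem \ref{main} fails for every $\alpha_0<2$.

{\bf Example 2.1.} Take $p=\lceil\sqrt n\,\rceil$, $X^TX=nI_p$, $\beta^0=(1,0,\ldots,0)^T$, $c_j=1$ and a flat prior $p(\gamma)$. The assumptions hold with $\rho_n=n$, and $p^{\alpha_0}=o(\rho_n)$ for all $\alpha_0<2$. Each model $\gamma=\{1,j\}$ with $j>1$ has $Q_\gamma\le Q_{\gamma^0}$ and $\det(W_\gamma)/\det(W_{\gamma^0})=1+n$. The sum in (\ref{goal}) is therefore at least $(p-1)/\sqrt{1+n}$, which tends to one.\qed

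\section{Generalizations to $g$-prior settings}

Now let all the $c_j$ equal a common value $c$, which has a proper prior $g$ and is a priori independent of $(\gamma,\sigma^2)$. Here $p(\gamma|Z)$ denotes the posterior probability with $c$ integrated out.

\begin{Corollary}\label{gprior}
If $g$ is supported in $[\lo,\hi]$, then under the hypotheses of Theorem \ref{main}, $p(\gamma^0|Z)\to1$ in probability.
\end{Corollary}

{\bf Remark 3.1.} Theorem 3.1 of SC concerns the following setting: Assumption \ref{A1} holds, $s_n$ and $k_n$ are bounded, $\psi_n\propto n^{-1/4}\sqrt{\log n}$, the eigenvalues of $X^TX/n$ lie in a fixed interval $[1/\bar c,\bar c]$, and $p\propto n^r$. It asserts PMC for $r<1/4$, and their Remark 3.2 conjectures that PMC fails for $r>1/4$.

Suppose that $g$ is supported in a fixed compact subset of $(0,\infty)$ and that $0<r<1/2$. For disjoint $A$ and $\gamma$,
\[
\|(I_n-P_\gamma)X_Ab\|^2=\min_a\|X_Ab-X_\gamma a\|^2\ge n\|b\|^2/\bar c,
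\]
so Assumptions \ref{A2} and \ref{A8} hold with $\delta=0$ and $\rho_n\asymp n$. Assumptions \ref{A3} and \ref{A4} hold because $n\psi_n^2\asymp n^{1/2}\log n$, and Assumptions \ref{A6} and \ref{A7} are immediate. Corollary \ref{gprior} with $2<\alpha_0<1/r$ then gives PMC. Thus the conjectured failure does not occur for these priors. We make no claim about priors whose support reaches $0$ or $\infty$.\qed

\section{Conclusion}

We have proved the consistency theorem of SC from three probabilistic facts: the law of large numbers for $\|\epsilon\|^2$, Markov's inequality, and the moment generating function of a chi-square variable. Uniformity in the prior variances needs no separate argument, because they are removed by deterministic inequalities before the sum over models is averaged. Dominance of the true model and PMC follow from the single limit (\ref{goal}), under the weaker of the two growth conditions of SC.

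\section{Appendix: proofs}

{\bf Proof of Theorem \ref{main}.} We may take $X$ to be deterministic; the random case follows by conditioning on $X$ and bounded convergence. A subscript $0$ on a matrix, or on $Q$ or $R$, stands for $\gamma^0$. Let $n$ be so large that $\varphi_{\min}(n)\ge C_1/2$ and $\varphi_{\max}(n)\le2C_2$. Since $\emptyset\in S_2$, the eigenvalues of $X_0^TX_0$ then lie in $[C_1n/2,\,2C_2n]$.

\medskip
{\it Step 1: one event.} Let $P$ be the orthogonal projection onto the column space of $X$, and put
\[
V=1+\|(I_n-P)\epsilon\|^2,\qquad h=\tfrac13(C_1n/2)^{1/2}\min\{\psi_n,1\}.
\]
Then $h^2=O(n)$, and $p\log n=o(h^2)$ by Assumption \ref{A4}. Fix $\alpha\in(2,\alpha_0)$ and define
\[
\mathcal E=\big\{\|P\epsilon\|\le h,\ \ 1\le 4m\sigma_0^2/V\le\alpha\big\}.
\]
We have $E\|P\epsilon\|^2\le p\sigma_0^2=o(h^2)$, and $\|\epsilon\|^2/n\to\sigma_0^2$ in probability. Hence $\|P\epsilon\|/h\to0$ and $4m\sigma_0^2/V\to2$ in probability, so $pr(\mathcal E)\to1$. The pathwise inequalities below hold on $\mathcal E$, for all $\mathbf c$ simultaneously.

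\medskip
{\it Step 2: reduction to least squares.} For any $u\in\mathbb R^n$, completing the square gives
\begin{equation}\label{ridge}
u^TH_\gamma u=\min_b\big\{\|u-X_\gamma b\|^2+b^T\Sigma_\gamma^{-1}b\big\}\ge\|(I_n-P_\gamma)u\|^2.
\end{equation}
Let $R_\gamma=1+\|(I_n-P_\gamma)\y\|^2=V+\|(P-P_\gamma)\y\|^2$, and let $\hat\beta$ be the least squares estimate in the true model. The vector $X_0(\hat\beta-\beta^0_{\gamma^0})=P_0\epsilon$ has length at most $h$, so $\|\hat\beta-\beta^0_{\gamma^0}\|\le\psi_n\le k_n^{1/2}$. By Assumption \ref{A7}, it follows that $\hat\beta^T\Sigma_0^{-1}\hat\beta\le4k_n/\lo\le K$ for a constant $K$. Taking $u=\y$ in (\ref{ridge}), and $b=\hat\beta$ for the true model, we get
\begin{equation}\label{LS}
Q_\gamma\ge R_\gamma\ge V\quad\text{for every }\gamma,\qquad Q_0\le R_0+K.
\end{equation}

\medskip
{\it Step 3: overfitted models.} Let $\gamma\in S_1$, $A=\gamma\setminus\gamma^0$ and $d=|A|$. By (\ref{ridge}) and Assumption \ref{A8}, the Schur complement of $W_0$ in $W_\gamma$ satisfies
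\[
I_d+\Sigma_A^{1/2}X_A^TH_0X_A\Sigma_A^{1/2}\ \ge\ \Sigma_A^{1/2}X_A^T(I_n-P_0)X_A\Sigma_A^{1/2}\ \ge\ C_3\rho_nI_d.
\]
Thus $\det(W_\gamma)/\det(W_0)\ge(C_3\rho_n)^d$. Also $R_0-R_\gamma=\sigma_0^2\xi_\gamma$, where
\[
\xi_\gamma=\|(P_\gamma-P_0)\epsilon\|^2/\sigma_0^2\sim\chi^2_d.
\]
So (\ref{LS}) gives $Q_0/Q_\gamma\le1+(\sigma_0^2\xi_\gamma+K)/V$. We now use (\ref{post}), Assumption \ref{A1}, $1+x\le e^x$ and $m/V\le\alpha/(4\sigma_0^2)$ to obtain
\[
\frac{p(\gamma|Z)}{p(\gamma^0|Z)}\le K'(C_3\rho_n)^{-d/2}e^{\alpha\xi_\gamma/4},\qquad K'=C_0e^{\alpha K/(4\sigma_0^2)}.
\]
Since $\sum a_i^q\le(\sum a_i)^q$ for $a_i\ge0$ and $q=\alpha_0/2>1$,
\begin{equation}\label{over}
\sum_{\gamma\in S_1}\frac{p(\gamma|Z)}{p(\gamma^0|Z)}\le K'T^{\alpha_0/2},\qquad
T=\sum_{\gamma\in S_1}(C_3\rho_n)^{-|\gamma\setminus\gamma^0|/\alpha_0}\,e^{\alpha\xi_\gamma/(2\alpha_0)}.
\end{equation}
The variable $T$ does not involve $\mathbf c$. As $Ee^{t\xi_\gamma/2}=(1-t)^{-d/2}$ for $t<1$, its unconditional mean is
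\[
ET=\sum_{d=1}^{p-s_n}\binom{p-s_n}{d}x_n^d\le e^{px_n}-1,\qquad
x_n=\frac{(C_3\rho_n)^{-1/\alpha_0}}{\sqrt{1-\alpha/\alpha_0}}.
\]
The hypothesis $p^{\alpha_0}=o(\rho_n)$ says exactly that $px_n\to0$. Hence $T\to0$ in probability.

\medskip
{\it Step 4: underfitted models.} Let $\gamma\in S_2$. By the triangle inequality and Assumptions \ref{A2} and \ref{A3},
\[
\|(P-P_\gamma)\y\|\ge\|(I_n-P_\gamma)X_{\gamma^0\setminus\gamma}\beta^0_{\gamma^0\setminus\gamma}\|-\|P\epsilon\|\ge3h-h=2h.
\]
On the other hand, $\|(P-P_0)\y\|=\|(P-P_0)\epsilon\|\le h$. For large $n$ we have $K\le h^2$, and then (\ref{LS}) gives
\[
\Big(\frac{Q_0}{Q_\gamma}\Big)^m\le\Big(\frac{V+2h^2}{V+4h^2}\Big)^m\le\exp\Big(-\frac{2mh^2}{V+4h^2}\Big)\le e^{-\kappa h^2},\qquad \kappa=\frac{2}{4\sigma_0^2+C_1},
\]
because $V\le4m\sigma_0^2$ and $4h^2\le C_1m$. Moreover $\det(W_\gamma)\ge1$ and $\det(W_0)\le(1+2C_2n\hi)^p$. There are at most $2^p$ models, so Assumptions \ref{A1} and \ref{A6} yield
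\begin{equation}\label{under}
\sum_{\gamma\in S_2}\frac{p(\gamma|Z)}{p(\gamma^0|Z)}\le C_02^p(1+2C_2n\hi)^{p/2}e^{-\kappa h^2}=e^{O(p\log n)-\kappa h^2}\to0.
\end{equation}

The bounds in (\ref{over}) and (\ref{under}) are free of $\mathbf c$, and $pr(\mathcal E)\to1$. This proves (\ref{goal}). The remaining assertions follow because the sum in (\ref{goal}) bounds each of its terms and also bounds $\sum_{\gamma\ne\gamma^0}p(\gamma|Z)=1-p(\gamma^0|Z)$.\qed

\medskip
{\bf Proof of Theorem \ref{null}.} Here $S_2$ is empty and $Q_0=R_0$, so (\ref{LS}) holds with $K=0$. Assumption \ref{A5} gives $E\|P\epsilon\|^2=o(n)$, so the event $\{4m\sigma_0^2/V\le\alpha\}$ has probability tending to one. Step 3 applies unchanged on this event.\qed

\medskip
{\bf Proof of Corollary \ref{gprior}.} The probability $p(\gamma^0|Z)$ is the average of $p(\gamma^0|Z,c)$ under the posterior law of $c$, which is supported in $[\lo,\hi]$. It is therefore at least the infimum in Theorem \ref{main}.\qed

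\section*{References}
\begin{description}
\item Belitser, E. and Ghosal, S. (2020). Empirical Bayes oracle uncertainty quantification for regression. {\it Ann. Statist.} {\bf 48}, 3113--3137.

\item Belitser, E. and Nurushev, N. (2020). Needles and straw in a haystack: robust confidence for possibly sparse sequences. {\it Bernoulli} {\bf 26}, 191--225.

\item Fern\'andez, C., Ley, E. and Steel, M. F. J. (2001). Benchmark priors for Bayesian model averaging. {\it J. Econometrics} {\bf 100}, 381--427.

\item Gallager, R. G. (1965). A simple derivation of the coding theorem and some applications. {\it IEEE Trans. Inform. Theory} {\bf 11}, 3--18.

\item George, E. I. and McCulloch, R. E. (1993). Variable selection via Gibbs sampling. {\it J. Amer. Statist. Assoc.} {\bf 88}, 881--889.

\item Liang, F., Paulo, R., Molina, G., Clyde, M. and Berger, J. O. (2008). Mixtures of $g$-priors for Bayesian variable selection. {\it J. Amer. Statist. Assoc.} {\bf 103}, 410--423.

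\item Martin, R., Mess, R. and Walker, S. G. (2017). Empirical Bayes posterior concentration in sparse high-dimensional linear models. {\it Bernoulli} {\bf 23}, 1822--1847.

\item Narisetty, N. N. and He, X. (2014). Bayesian variable selection with shrinking and diffusing priors. {\it Ann. Statist.} {\bf 42}, 789--817.

\item Rossell, D. (2022). Concentration of posterior model probabilities and normalized $L_0$ criteria. {\it Bayesian Anal.} {\bf 17}, 565--591.

\item Shang, Z. and Clayton, M. K. (2011). Consistency of Bayesian linear model selection with a growing number of parameters. {\it J. Statist. Plann. Inference} {\bf 141}, 3463--3474. arXiv:1102.0826.

\item Shang, Z. and Li, P. (2013). Bayesian ultrahigh-dimensional screening via MCMC. arXiv:1302.1154.

\item Walker, S. G. (2004). New approaches to Bayesian consistency. {\it Ann. Statist.} {\bf 32}, 2028--2043.

\item Wang, H., Li, B. and Leng, C. (2009). Shrinkage tuning parameter selection with a diverging number of parameters. {\it J. R. Stat. Soc. Ser. B} {\bf 71}, 671--683.

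\item Yang, Y., Wainwright, M. J. and Jordan, M. I. (2016). On the computational complexity of high-dimensional Bayesian variable selection. {\it Ann. Statist.} {\bf 44}, 2497--2532.
\end{description}
\end{document}
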